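\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}^\bullet}
\newcommand{\End}{\operatorname{End}^\bullet}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
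\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[Exceptional sequences after stabilisation]{The braid group action on exceptional sequences after stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal and Polishchuk conjectured that any two full exceptional sequences in a triangulated category are related by mutations and shifts. This fails for gentle algebras and for smooth projective threefolds. We show that, in every enhanced category, any full exceptional sequence can nevertheless be mutated into any other once auxiliary exceptional objects are adjoined. Whether the auxiliary objects can also be returned unchanged is decided by a torsion invariant with values in an abelian group. We prove that the torsion vanishes for all graded gentle algebras, for spherical twists and for commutators of autoequivalences. Finally, we show that its vanishing in general would imply the Cartan determinant conjecture over algebraically closed fields.
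\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Mutations of exceptional sequences go back to Gorodentsev and Rudakov \cite{GR87} and to Bondal \cite{B90}. Together with shifts, they define an action of $\Z^n\rtimes B_n$ on the full exceptional sequences of length $n$ in a triangulated category. Bondal and Polishchuk \cite{BP94} conjectured that there is only one orbit. This is true for hereditary algebras \cite{C93,R94} and for del Pezzo surfaces \cite{KO95}. Chang and Schroll \cite{CS22} proved it for gentle algebras of genus zero, and reduced the case of higher genus to a connectivity property of arcs.

The conjecture is now known to be false. Chang, Haiden and Schroll \cite{CHS23} found gentle algebras with infinitely many orbits, see also \cite{NT25}. Nordskova \cite{N26} found a smooth projective threefold with infinitely many orbits, and Ouchi and Yoshida \cite{OY26} found another. In these examples the orbits are separated by a symmetry which fixes one sequence and moves the other.

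In this paper we ask what remains of the conjecture in general. A symmetry of a category $\cT$ need not extend to a larger category. It is therefore natural to allow mutations in an \emph{extension} $\langle\cT,\bG\rangle$, obtained by gluing an exceptional sequence $\bG$ to $\cT$. We work with proper dg enhanced categories over an arbitrary field $k$, and we write $\bE\sim\bF$ if two sequences are related by mutations and shifts. Our first result needs no further hypothesis on $\cT$.

\begin{theoremA}[Theorem \ref{thm:exchange}, Corollaries \ref{cor:variety} and \ref{cor:completion}]\label{A}
Let $\bE$ be a full exceptional sequence of length $n$ in $\cT$.
\begin{enumerate}[\rm(1)]
\item For every full exceptional sequence $\bF$ in $\cT$, there are sequences $\bG$ and $\bG'$ of length $n$ such that $(\bE,\bG)$ and $(\bF,\bG')$ are full exceptional sequences in the morphism category of $\cT$, and $(\bE,\bG)\sim(\bF,\bG')$.
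\item Every exceptional sequence in $\cT$, full or not, is a subsequence of a sequence in the orbit of $(\bE,\bG)$, for some extension $\langle\cT,\bG\rangle$.
\end{enumerate}
In particular, any two full exceptional sequences on a smooth projective variety $X$ pull back to initial segments of two full exceptional sequences in the same orbit on $X\times\mathbb F_1$.
\end{theoremA}

In Theorem \ref{A} the auxiliary sequence changes from $\bG$ to $\bG'$. We say that $\bE$ and $\bF$ are \emph{stably equivalent} if the stronger relation $(\bE,\bG)\sim(\bF,\bG)$ holds in some extension. This relation has a complete additive invariant.

\begin{theoremA}[Theorem \ref{thm:torsion}]\label{B}
There are an abelian group $\Wh(k)$ and elements $\tau(\bE,\bF)\in\Wh(k)$ such that $\tau(\bE,\bF)=0$ if and only if $\bE$ and $\bF$ are stably equivalent. The invariant $\tau$ satisfies $\tau(\bE,\bH)=\tau(\bE,\bF)+\tau(\bF,\bH)$ and is additive in semiorthogonal decompositions. It is the universal mutation invariant with these properties.
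\end{theoremA}

We then prove two vanishing theorems. The first says that a whole group of autoequivalences can be realised by braids in a single extension.

\begin{theoremA}[Theorem \ref{thm:group}]\label{C}
Let $\cT$ have a full exceptional sequence and let $\Gamma$ be a finitely generated group of autoequivalences of $\cT$. Let $\Gamma_0$ be the subgroup generated by the commutators of $\Gamma$ and by the twists along spherical objects which belong to $\Gamma$. There is an extension $\langle\cT,\bG\rangle$ such that, for every full exceptional sequence $\bE$ in $\cT$ and every $\Phi\in\Gamma$, we have
\[(\bE,\bG)\sim(\Phi\bE,\bG')\]
for some $\bG'$. If $\Phi\in\Gamma_0$, then one can take $\bG'=\bG$.
\end{theoremA}

The orbits constructed in \cite{N26,OY26} differ by spherical twists. So in each of these examples they all merge in one extension. For a single twist, one auxiliary object is enough, and for the twist along a $(-1,-1)$-curve this object lives on the blow-up of the curve (Corollary \ref{cor:blowup}).

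The second vanishing theorem gives a positive stable answer to the transitivity question of \cite{CS22} in every genus. It covers the counterexamples of \cite{CHS23}.

\begin{theoremA}[Theorem \ref{thm:gentle}]\label{D}
Let $A$ be a homologically smooth and proper graded gentle algebra. Any two full exceptional sequences in $\per A$ are stably equivalent.
\end{theoremA}

We do not prove that any two full exceptional sequences are stably equivalent in every category, and we know no counterexample. Our last result shows that this assertion contains an old problem on finite dimensional algebras. The Cartan matrix of an algebra of finite global dimension has determinant $\pm1$ \cite{E54}. The Cartan determinant conjecture states that the sign is always $+1$, see \cite{W83,Z83} for classical special cases.

\begin{theoremA}[Theorem \ref{thm:sign}, Corollary \ref{cor:cartan}]\label{E}
There is a homomorphism $\varepsilon\colon\Wh(k)\to\{\pm1\}$ whose image contains the determinant of the Euler form of every admissible subcategory of a category with a full exceptional sequence. In particular, if $k$ is algebraically closed and $\Wh(k)=0$, then the Cartan determinant conjecture holds over $k$.
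\end{theoremA}

Several ideas are borrowed from elsewhere. Theorems \ref{A} and \ref{B} are modelled on Whitehead's lemma and on Whitehead torsion, and a geometric precedent is Auroux's stable classification of Lefschetz fibrations \cite{A05}. The computation for a single spherical twist is a case of the $4$-periodicity of mutations found by Halpern-Leistner and Shipman \cite{HLS16}. The proof of Theorem \ref{D} follows the induction on cuts in \cite{CS22}, with additional marked points. Through the dictionary of \cite{CHS23}, that theorem is closely related to the lifting of mapping classes along simple branched covers of degree at least three \cite{MM91}, which we do not use. The sign $\varepsilon$ is defined by deforming a Gram matrix to the identity, a device used by Cecotti and Vafa \cite{CV93}.

Section \ref{sec:prelim} collects the background. Theorem \ref{A} is proved in Section \ref{sec:exchange}, and the torsion is constructed in Section \ref{sec:torsion}. Autoequivalences are treated in Section \ref{sec:auto}, gentle algebras in Section \ref{sec:gentle}, and the Cartan determinant in Section \ref{sec:cartan}.

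\section{Preliminaries}\label{sec:prelim}

By a \emph{category} we mean an idempotent complete pretriangulated dg category over $k$ in which all graded spaces $\Hom(X,Y)$ have finite total dimension. Functors are quasi-functors. Thus the autoequivalences we consider include Fourier--Mukai equivalences and those given by two-sided tilting complexes. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$.

\subsection{Exceptional sequences and mutations}
An object $E$ is \emph{exceptional} if $\End(E)=k$. A sequence $\bE=(E_1,\dots,E_n)$ of such objects is \emph{exceptional} if $\Hom(E_i,E_j)=0$ for $i>j$. It is \emph{full} if the subcategory $\langle\bE\rangle$ which it generates is the whole category. A category with a full exceptional sequence is smooth and proper, and all its semiorthogonal components are admissible \cite{BK90,O16}.

For an admissible subcategory $\cA$, let $L_\cA$ and $R_\cA$ be the projections along $\cA$ onto $\cA^\perp$ and ${}^\perp\cA$. For an exceptional object $E$ we have
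\[L_EX=\Cone(\Hom(E,X)\otimes E\to X).\]
A \emph{mutation} replaces two adjacent terms $(E,F)$ by $(L_EF,E)$ or by $(F,R_FE)$. The relation $\sim$ is generated by mutations and by shifts of single terms. Moving one block past another gives
\begin{equation}\label{eq:block}
(\bX,\bY)\sim(L_{\langle\bX\rangle}\bY,\bX)\sim(\bY,R_{\langle\bY\rangle}\bX),
\end{equation}
see \cite{B90}. If the two blocks are orthogonal in both directions, they are simply interchanged. The functors in \eqref{eq:block} depend only on the subcategories, and not on the sequences generating them. This has the following consequence.

\begin{lemma}\label{lem:local}
Let $(\bX,\bY,\bZ)$ be exceptional. If $(\bX,\bZ)\sim(\bX',\bZ')$ and $\langle\bX\rangle=\langle\bX'\rangle$, then $(\bX,\bY,\bZ)\sim(\bX',\bY,\bZ')$.
\end{lemma}
\begin{proof}
With $L=L_{\langle\bX\rangle}$, we have
$(\bX,\bY,\bZ)\sim(L\bY,\bX,\bZ)\sim(L\bY,\bX',\bZ')\sim(\bX',\bY,\bZ')$.
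\end{proof}

\subsection{Gluing and extensions}\label{sub:gluing}
We use the following facts from \cite[Section 4]{KL15} and \cite[Section 3]{O16}. Let $\cA$ and $\cB$ be categories and let $N$ be a bimodule whose values have finite dimensional cohomology. There is a category $\langle\cA,\cB\rangle$, called the \emph{gluing} along $N$, in which the complex of morphisms from $A\in\cA$ to $B\in\cB$ is $N(A,B)$. Conversely, a category with a decomposition $\langle\cA,\cB\rangle$ is equivalent, compatibly with both inclusions, to the gluing along its bimodule of morphisms.

An \emph{extension} of $\cT$ is a category $\langle\cT,\bG\rangle$, where $\bG$ is a finite exceptional sequence. Given two extensions $\langle\cT,\bG\rangle$ and $\langle\cT,\bG'\rangle$, we can glue $\cT$ to the product $\langle\bG\rangle\times\langle\bG'\rangle$ along the two given bimodules. We call the result their \emph{amalgam}. It is an extension of each of them, and in it $\bG$ and $\bG'$ are orthogonal in both directions.

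We write $\cT\otimes\cY$ for the idempotent complete pretriangulated hull of the tensor product. A semiorthogonal decomposition of either factor induces one of $\cT\otimes\cY$. For an exceptional object $y\in\cY$, the functor $X\mapsto X\otimes y$ is fully faithful. We denote the images of a subcategory $\cA$ and of a sequence $\bE$ by $\cA y$ and $\bE y$.

\subsection{Marked surfaces and gentle algebras}\label{sub:surfaces}
Let $S$ be a compact oriented surface with boundary, equipped with a line field. Let $M\subset\partial S$ be a finite set meeting every boundary component; its elements are the $\circ$-points of \cite{CS22}. We denote the associated partially wrapped Fukaya category by $\cF(S,M)$. The perfect derived category of a homologically smooth and proper graded gentle algebra is of this form \cite{HKK17,LP20}.

An \emph{exceptional arc} is an embedded arc with two distinct endpoints in $M$. It defines an exceptional object up to shift. The \emph{cut surface} $(S_\gamma,M_\gamma)$ is obtained by cutting along such an arc $\gamma$ and contracting each of the two new sides to a marked point. We need four known facts.
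\begin{enumerate}[\rm(S1)]
\item Up to shifts, the full exceptional sequences in $\cF(S,M)$ correspond to the ordered exceptional dissections of $(S,M)$ \cite[Proposition 2.6]{CS22}, \cite[Theorem 1.3]{CHS23}. Such a dissection consists of exceptional arcs, and their union is a deformation retract of $S$.
\item The orthogonal of an exceptional arc $\gamma$ is equivalent to $\cF(S_\gamma,M_\gamma)$, for an induced line field \cite{CJS22}.
\item An exceptional collection of arcs can be completed to an exceptional dissection if every component of the surface cut along these arcs has at least two marked points \cite[Proposition 4.11]{CS22}.
\item If $M\subset M'$, then $\cF(S,M')$ is an extension of $\cF(S,M)$, and the inclusion sends each arc to the same arc. Each new point contributes one arc parallel to the boundary, as in \cite[Lemma 3.4]{CS22}.
\end{enumerate}

\section{Exchanging full exceptional sequences}\label{sec:exchange}

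The results of this section rest on one observation. In type $A_2$, three mutations return an exceptional pair to itself, but the corresponding braid interchanges the two strands.

\begin{definition}
Let $\iota,\kappa\colon\cT\to\cU$ be fully faithful functors. We say that $\iota$ is \emph{linked} to $\kappa$ if $\Hom(\kappa\cT,\iota\cT)=0$ and the bimodule of morphisms from $\iota\cT$ to $\kappa\cT$ is quasi-isomorphic to the diagonal bimodule of $\cT$.
\end{definition}

Let $a\to b$ be the nonzero map between the two indecomposable projective modules over the path algebra $kA_2$. Then $-\otimes a$ is linked to $-\otimes b$ in $\cT\otimes\per kA_2$, which is the \emph{morphism category} of $\cT$.

\begin{theorem}\label{thm:exchange}
Let $\iota$ be linked to $\kappa$. For any two full exceptional sequences $\bE$ and $\bF$ in $\cT$, we have
\[(\iota\bE,\kappa\bF)\sim(\iota\bF,\kappa\bE).\]
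\end{theorem}
\begin{proof}
By Subsection \ref{sub:gluing}, we may identify $\langle\iota\cT,\kappa\cT\rangle$ with the morphism category, so that $\iota=-\otimes a$ and $\kappa=-\otimes b$. Complete $a\to b$ to a triangle $a\to b\to c\to a[1]$. The pairs $(a,b)$, $(b,c)$ and $(c,a)$ are exceptional.

Let $(x,y,z)$ be a cyclic permutation of $(a,b,c)$ and let $X\in\cT$. Then $X\otimes z$ lies in ${}^\perp(\cT y)$. Tensoring the triangle with $X$ therefore shows that $R_{\cT y}(X\otimes x)$ is a shift of $X\otimes z$. Applying \eqref{eq:block} three times gives
\[(\bE a,\bF b)\sim(\bF b,\bE c)\sim(\bE c,\bF a)\sim(\bF a,\bE b).\qedhere\]
\end{proof}

Identifying $\cT$ with $\cT a$, we obtain Theorem \ref{A}(1). Neither the ambient category nor the braid depends on $\bE$ and $\bF$.

Let $\mathbb F_1$ be the blow-up of $\mathbb P^2$ at a rational point, with exceptional curve $C$ and hyperplane class $H$.

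\begin{corollary}\label{cor:variety}
Let $\bE$ and $\bF$ be full exceptional sequences on a smooth projective variety $X$. Their pullbacks to $X\times\mathbb F_1$ are initial segments of two full exceptional sequences in the same orbit.
\end{corollary}
\begin{proof}
The sequence $(\cO,\cO(C),\cO(H),\cO(2H))$ is full and exceptional on $\mathbb F_1$, and $\Hom(\cO,\cO(C))=k$. So $-\boxtimes\cO$ is linked to $-\boxtimes\cO(C)$. Apply Theorem \ref{thm:exchange} to the first two blocks of
\[(\bE\boxtimes\cO,\ \bF\boxtimes\cO(C),\ \bE\boxtimes\cO(H),\ \bE\boxtimes\cO(2H)).\qedhere\]
\end{proof}

An exceptional sequence need not be part of a full one, even when full ones exist \cite{K13,CS22,K24}. This obstruction also disappears in an extension.

\begin{corollary}\label{cor:completion}
Let $\bE$ be a full exceptional sequence of length $n$ in $\cT$, and let $\bV$ be any exceptional sequence of length $m$ in $\cT$. There is an extension $\langle\cT,\bG\rangle$, with $\bG$ of length $n+2m$, such that $\bV$ is a subsequence of a sequence in the orbit of $(\bE,\bG)$.
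\end{corollary}
\begin{proof}
Write $\cT=\langle\cA,\bV\rangle$. Let $\cT'=\langle\cA,\bV'\rangle$ be a second copy of this extension of $\cA$, and let $\bE'$ be the copy of $\bE$ in it. The amalgam of $\cT$ and $\cT'$ over $\cA$ has the full exceptional sequences $(\bE,\bV')$ and $(\bE',\bV)$, of length $n+m$. Apply Theorem \ref{thm:exchange} to these in the morphism category of the amalgam.
\end{proof}

\section{Stable equivalence and torsion}\label{sec:torsion}

\begin{definition}
Two full exceptional sequences $\bE$ and $\bF$ in $\cT$ are \emph{stably equivalent}, written $\bE\approx\bF$, if $(\bE,\bG)\sim(\bF,\bG)$ in some extension $\langle\cT,\bG\rangle$.
\end{definition}

Such a relation persists in the amalgam with any other extension $\langle\cT,\bG'\rangle$, because there
\begin{equation}\label{eq:amalgam}
(\bE,\bG',\bG)\sim(\bE,\bG,\bG')\sim(\bF,\bG,\bG')\sim(\bF,\bG',\bG).
\end{equation}
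In particular, $\approx$ is an equivalence relation.

\begin{lemma}\label{lem:cancel}
Let $(\bX,\bE,\bZ)$ and $(\bX,\bF,\bZ)$ be full exceptional sequences in $\cU$, and put $\cT=\langle\bE\rangle=\langle\bF\rangle$. They are stably equivalent if and only if $\bE\approx\bF$ in $\cT$.
\end{lemma}
\begin{proof}
Moving $\bX$ to the right past $\cT$ has the same result in both sequences. So we may assume that $\bX$ is empty. Then every extension of $\cU$ is an extension of $\cT$, which gives one implication. The other is \eqref{eq:amalgam} with $\bG'=\bZ$.
\end{proof}

Up to stable equivalence, the two copies in Theorem \ref{thm:exchange} may be glued in any way.

\begin{proposition}\label{prop:distant}
Let $\iota_1,\iota_2\colon\cT\to\cU$ be fully faithful, and let $\bE,\bF$ be full exceptional sequences in $\cT$. If $(\bX,\iota_1\bE,\bY,\iota_2\bF,\bZ)$ is a full exceptional sequence in $\cU$, then
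\[(\bX,\iota_1\bE,\bY,\iota_2\bF,\bZ)\approx(\bX,\iota_1\bF,\bY,\iota_2\bE,\bZ).\]
\end{proposition}
\begin{proof}
Move $\bY$ to the left past $\iota_1\cT$ in both sequences. By Lemma \ref{lem:cancel} we may then assume that $\cU=\langle\iota_1\cT,\iota_2\cT\rangle$.

Put $L=L_{\iota_1\cT}$ and $\Psi=\iota_1\oplus L\iota_2\colon\cT\to\cU$. Glue a third copy $\kappa\cT$ to $\cU$ so that the morphisms from $U$ to $\kappa Y$ are those from $U$ to $\Psi Y$. Since $\Hom(\iota_1X,L\iota_2Y)=0$, the functor $\iota_1$ is linked to $\kappa$. Moreover $\Hom(\iota_2\cT,\iota_1\cT)=0$, and the cone of the natural map $\iota_2Y\to L\iota_2Y$ lies in $\iota_1\cT$. So $\iota_2$ is linked to $\kappa$ as well.

By Theorem \ref{thm:exchange} and Lemma \ref{lem:local}, the sequence in the third copy can be exchanged with the sequence in either of the other two. For any full exceptional sequence $\bH$ in $\cT$ we obtain, omitting the three embeddings,
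\[(\bE,\bF,\bH)\sim(\bH,\bF,\bE)\sim(\bH,\bE,\bF)\sim(\bF,\bE,\bH).\qedhere\]
\end{proof}

\begin{definition}
An \emph{additive invariant} assigns an element $\sigma(\bE,\bF)$ of a fixed abelian group to any two full exceptional sequences in the same category. We require it to be invariant under equivalences of categories and to satisfy:
\begin{enumerate}[\rm(1)]
\item $\sigma(\bE,\bF)=0$ if $\bE\sim\bF$;
\item $\sigma(\bE,\bH)=\sigma(\bE,\bF)+\sigma(\bF,\bH)$;
\item $\sigma((\bE_1,\bE_2),(\bF_1,\bF_2))=\sigma(\bE_1,\bF_1)+\sigma(\bE_2,\bF_2)$ whenever $\cU=\langle\cT_1,\cT_2\rangle$ and $\bE_i,\bF_i$ are full exceptional sequences in $\cT_i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:torsion}
There are an abelian group $\Wh(k)$ and an additive invariant $\tau$ with values in $\Wh(k)$ such that $\tau(\bE,\bF)=0$ if and only if $\bE\approx\bF$. Every additive invariant factors uniquely through $\tau$.
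\end{theorem}
\begin{proof}
The equivalence classes of triples $x=(\cT,\bE,\bF)$ form a commutative monoid under the product of categories. Put $\bar x=(\cT,\bF,\bE)$, and call $x$ \emph{null} if $\bE\approx\bF$. Clearly $x$ is null if and only if $\bar x$ is. By Proposition \ref{prop:distant}, $x+\bar x$ is always null. By Lemma \ref{lem:cancel}, if $y$ is null, then $x+y$ is null if and only if $x$ is.

Write $x\equiv y$ if $x+\bar y$ is null. This relation is reflexive, symmetric and compatible with sums. If $x\equiv y\equiv z$, then $(x+\bar z)+(y+\bar y)$ is null, and so $x\equiv z$. Let $\Wh(k)$ be the quotient monoid and let $\tau(\bE,\bF)$ be the class of $x$. Then $\Wh(k)$ is a group, in which $\bar x$ represents the inverse of $x$. Its zero class consists exactly of the null triples. In particular (1) holds.

By Proposition \ref{prop:distant}, we have $(\bE,\bF,\bH)\approx(\bF,\bH,\bE)$ in $\cT\times\cT\times\cT$. This gives (2). Two applications of the same proposition give
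\[(\bE_1,\bE_2,\bF_1,\bF_2)\approx(\bF_1,\bF_2,\bE_1,\bE_2)\quad\text{in }\cU\times\cT_1\times\cT_2,\]
which is (3).

Finally, let $\sigma$ be an additive invariant. By (3) it is a homomorphism on the monoid of triples. By (1) and (2) it satisfies $\sigma(\bar x)=-\sigma(x)$, and by (1) and (3) it vanishes on null triples. So it descends to $\Wh(k)$.
\end{proof}

\section{Autoequivalences and the braid group action}\label{sec:auto}

Throughout this section, $\cT$ has a full exceptional sequence.

\subsection{Spherical twists}
An object $P\in\cT$ is \emph{spherical} if $\End(P)$ is two dimensional and the composition pairing
\begin{equation}\label{eq:pairing}
\Hom(P,X)\otimes\Hom(X,P)\longrightarrow\End(P)/k\cdot\id_P
\end{equation}
is perfect for all $X\in\cT$. The twist $T_PX=\Cone(\Hom(P,X)\otimes P\to X)$ is then an autoequivalence \cite{ST01}. We include a direct proof of the case of \cite{HLS16} which we need.

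\begin{proposition}\label{prop:twist}
Let $P$ be spherical, and let $\langle\cT,G\rangle$ be the extension by one object with $\Hom(X,G)=\Hom(X,P)$ for $X\in\cT$. Then $(\bE,G)\sim(T_P\bE,G)$ for every full exceptional sequence $\bE$ in $\cT$.
\end{proposition}
\begin{proof}
The identity of $P$ gives a morphism $P\to G$. Complete it to a triangle
\[P\longrightarrow G\longrightarrow G'\xrightarrow{\ \delta\ }P[1].\]
Then $G'=L_\cT G$. For $X\in\cT$, composition with $\delta$ gives identifications
\[\Hom(G',X)=\Hom(P,X)[-1],\qquad \Hom(G',G)=(\End(P)/k\cdot\id_P)[-1].\]
They turn the composition $\Hom(G',X)\otimes\Hom(X,G)\to\Hom(G',G)$ into the perfect pairing \eqref{eq:pairing}. Applying $\Hom(-,G)$ to the triangle defining $L_{G'}X$, we conclude that $\Hom(L_{G'}X,G)=0$.

By \eqref{eq:block}, we have $(\bE,G)\sim(G',\bE)\sim(L_{G'}\bE,G')$. Move the last term to the front. It becomes an exceptional generator of $\langle L_{G'}\bE\rangle^\perp$. This subcategory contains $G$, so the generator is a shift of $G$. Hence
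\[(\bE,G)\sim(G,L_{G'}\bE)\sim(L_GL_{G'}\bE,G).\]
The functor $L_G$ is the identity on $\cT$ and kills $G$, so it inverts $\delta$. It therefore sends the evaluation map $\Hom(G',X)\otimes G'\to X$ to the evaluation map $\Hom(P,X)\otimes P\to X$. Thus $L_GL_{G'}X\cong T_PX$.
\end{proof}

\begin{corollary}\label{cor:blowup}
Let $X$ be a smooth projective threefold with a full exceptional sequence $\bE$. Let $\ell\cong\mathbb P^1$ be a curve in $X$ with normal bundle $\cO(-1)^{\oplus2}$, let $P=\cO_\ell(-1)$, and let $\pi\colon\widetilde X\to X$ be the blow-up along $\ell$. There is an exceptional pair $\bG$ on $\widetilde X$ such that the sequences $(\pi^*T_P^m\bE,\bG)$, for $m\in\Z$, are full and lie in one orbit.
\end{corollary}
\begin{proof}
The object $P$ is spherical \cite{ST01}. Let $j$ be the inclusion of the exceptional divisor and $p$ its projection to $\ell$. By Orlov's blow-up formula \cite{O93},
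\[D^b(\widetilde X)=\langle\pi^*D^b(X),\ j_*p^*\cO_\ell(-1),\ j_*p^*\cO_\ell\rangle.\]
Since $\pi_*j_*p^*\cO_\ell(-1)=P$, the first two components form the extension in Proposition \ref{prop:twist}.
\end{proof}

\subsection{Finitely generated groups of autoequivalences}

\begin{theorem}\label{thm:group}
Let $\Gamma$ be a finitely generated group of autoequivalences of $\cT$. Let $\Gamma_0$ be generated by $[\Gamma,\Gamma]$ and by the twists $T_P$ which belong to $\Gamma$. There is an extension $\langle\cT,\bG\rangle$ such that the following hold for every full exceptional sequence $\bE$ in $\cT$.
\begin{enumerate}[\rm(1)]
\item For every $\Phi\in\Gamma$, there is a sequence $\bG'$ with $(\bE,\bG)\sim(\Phi\bE,\bG')$.
\item For every $\Phi\in\Gamma_0$, we have $(\bE,\bG)\sim(\Phi\bE,\bG)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose generators $\Phi_1,\dots,\Phi_r$ of $\Gamma$ and put $\Phi_0=\id$. Take $r+3$ copies of $\cT$, and glue $\iota_1\cT\times\iota_2\cT$ to $\kappa_0\cT\times\dots\times\kappa_r\cT$ so that
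\[\Hom(\iota_1X,\kappa_iY)=\Hom(X,Y),\qquad\Hom(\iota_2X,\kappa_iY)=\Hom(X,\Phi_iY).\]
The result $\cU$ is an extension of $\cT=\iota_1\cT$. Both $\iota_1$ and $\iota_2\Phi_i$ are linked to $\kappa_i$.

A \emph{state} is a tuple $(\bX,\bY,\bZ_0,\dots,\bZ_r)$ of full exceptional sequences in $\cT$. It defines a full exceptional sequence in $\cU$. By Theorem \ref{thm:exchange} and Lemma \ref{lem:local}, the orbit of this sequence is preserved by each of the operations
\[p_i\colon(\bX,\bZ_i)\mapsto(\bZ_i,\bX),\qquad q_i\colon(\bY,\bZ_i)\mapsto(\Phi_i\bZ_i,\Phi_i^{-1}\bY),\]
which leave the other entries unchanged. The composite $m_i=p_iq_ip_i$ fixes every $\bZ_j$ and sends $(\bX,\bY)$ to $(\Phi_i^{-1}\bY,\Phi_i\bX)$. So $m_i$ followed by $m_0$ sends $(\bX,\bY)$ to $(\Phi_i\bX,\Phi_i^{-1}\bY)$.

Let $\Gamma^3$ act on the entries $(\bX,\bY,\bZ_0)$, and let $K\subset\Gamma^3$ be the subgroup which preserves the orbit of every state. We have shown that $(\Phi_i,\Phi_i^{-1},1)\in K$. Hence the first projection $K\to\Gamma$ is surjective. This proves (1) for $\cU$, with $\bG$ given by any fixed choice of $\bY,\bZ_0,\dots,\bZ_r$.

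By this surjectivity, $N=\{\Phi:(\Phi,1,1)\in K\}$ is normal in $\Gamma$. Conjugating by $q_0$ shows that $(\Phi_j,1,\Phi_j^{-1})\in K$. Therefore
\[([\Phi_i,\Phi_j],1,1)=[(\Phi_i,\Phi_i^{-1},1),(\Phi_j,1,\Phi_j^{-1})]\in K,\]
and so $N$ contains $[\Gamma,\Gamma]$. This proves (2) for $\Phi\in[\Gamma,\Gamma]$.

The group $\Gamma_0/[\Gamma,\Gamma]$ is a subgroup of a finitely generated abelian group. So it is generated by finitely many twists $T_P$. Take the amalgam of $\cU$ with the corresponding extensions from Proposition \ref{prop:twist}. Then (1) still holds, and (2) holds for all $\Phi\in\Gamma_0$ by \eqref{eq:amalgam}.
\end{proof}

\section{Stable transitivity for gentle algebras}\label{sec:gentle}

Let $S$ be a connected surface. In this section an \emph{arc} is a properly embedded interval, whose endpoints may lie anywhere on $\partial S$. We call it \emph{essential} if it is not homotopic into $\partial S$ relative to its endpoints. The following standard surgery lemma takes the place of the condition RCEA of \cite{CS22}.

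\begin{lemma}\label{lem:arcs}
Any two essential arcs $\gamma$ and $\gamma'$ are joined by a finite chain of essential arcs in which consecutive arcs are disjoint, also at their endpoints.
\end{lemma}
\begin{proof}
Replace $\gamma$ by a disjoint parallel copy which is transverse to $\gamma'$ and shares no endpoint with it. We argue by induction on $|\gamma\cap\gamma'|$. If this number is positive, let $\delta$ be the segment of $\gamma'$ from one endpoint to the first intersection with $\gamma$. The frontier of a thin neighbourhood of $\gamma\cup\delta$ contains two arcs which follow $\delta$ and then one of the two halves of $\gamma$. Both are disjoint from $\gamma$, and both meet $\gamma'$ less often than $\gamma$ does. If both were homotopic into $\partial S$, then so would be $\gamma$. Hence one of them is essential, and the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{thm:gentle}
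Any two full exceptional sequences in $\cF(S,M)$ are stably equivalent.
\end{theorem}
\begin{proof}
A full exceptional sequence in a product of categories can be sorted, by interchanging orthogonal neighbours, into full exceptional sequences of the factors. By Lemma \ref{lem:cancel}, the statement therefore holds for a surface if it holds for its components. We assume that $S$ is connected, and argue by induction on the first Betti number of $S$, for all sets of marked points and all line fields at once. If $S$ is a disk, the category is of Dynkin type $A$ and there is only one orbit \cite{C93,R94}. Assume that $S$ is not a disk.

\emph{Step 1. Two full exceptional sequences which contain the same essential arc $\gamma$ are stably equivalent.}
Move $\gamma$ to the last position in both sequences, mutating the other terms. The remaining terms form two full exceptional sequences in $\gamma^\perp$, which is $\cF(S_\gamma,M_\gamma)$ by (S2). The arc $\gamma$ is either non-separating, or separates $S$ into two parts neither of which is a disk. In both cases, every component of $S_\gamma$ has smaller first Betti number than $S$. The claim follows from the induction hypothesis and Lemma \ref{lem:cancel}.

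\emph{Step 2. Every full exceptional sequence contains an essential arc.}
By (S1), its arcs form a connected graph which is a deformation retract of $S$. Suppose that all of them are homotopic into $\partial S$. Then $\pi_1(S)$ is generated by one boundary component. This component contains all the marked points, so $\partial S$ is connected. Hence $S$ is a disk, a contradiction.

\emph{Step 3.}
Let $\bE$ and $\bF$ be full exceptional sequences, containing essential arcs $\gamma$ and $\gamma'$ respectively. Choose a chain $\gamma=\gamma_0,\dots,\gamma_m=\gamma'$ as in Lemma \ref{lem:arcs}. Let $M_1$ consist of $M$ and the endpoints of all $\gamma_i$. Obtain $M'$ from $M_1$ by adding one point in each component of $\partial S\setminus M_1$. By (S4), we have $\cF(S,M')=\langle\cF(S,M),\bG\rangle$ for some $\bG$.

The arcs $\gamma_{i-1}$ and $\gamma_i$ form an exceptional pair on $(S,M')$. Every component of the surface cut along them contains a contracted side and a point of $M'\setminus M_1$. So it has at least two marked points. By (S3), there is a full exceptional sequence $\bH_i$ in $\cF(S,M')$ containing both arcs. Step 1, applied to $(S,M')$, gives
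\[(\bE,\bG)\approx\bH_1\approx\dots\approx\bH_m\approx(\bF,\bG).\]
Thus $\bE\approx\bF$ by Lemma \ref{lem:cancel}.
\end{proof}

\section{Torsion and the Cartan determinant}\label{sec:cartan}

\subsection{A sign attached to two full exceptional sequences}
Let $V$ be a finite dimensional real vector space. Bilinear forms are not assumed to be symmetric. Let $\cP$ be the convex set of forms $\beta$ on $V$ with $\beta(x,x)>0$ for all $x\neq0$. A \emph{contraction} of a nondegenerate form $\beta$ is a path of nondegenerate forms from $\beta$ to $\cP$. It exists if and only if $\det\beta>0$.

Two contractions $c$ and $c'$ of $\beta$ can be closed up to a loop by a segment in $\cP$. Taking Gram matrices in any basis, this loop defines an element
\[c/c'\in\pi_1(\mathrm{GL}^+_\infty(\R))=\{\pm1\},\]
which is independent of the basis. It is constant in continuous families, and $(c/c')(c'/c'')=c/c''$.

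Suppose that $V=V_1\oplus\dots\oplus V_m$ is semiorthogonal for $\beta$, and let $c_i$ be a contraction of $\beta|_{V_i}$. We define a contraction $c_1*\dots*c_m$ of $\beta$ by scaling the off-diagonal blocks to zero and then following the paths $c_i$. The block triangular forms with given diagonal blocks form an affine space, so this operation is associative up to homotopy. Moreover,
\begin{equation}\label{eq:mult}
(c_1*\dots*c_m)/(c_1'*\dots*c_m')=\prod_i c_i/c_i'.
\end{equation}

A full exceptional sequence $\bE$ in $\cT$ decomposes $K_0(\cT)_\R$ semiorthogonally into lines, on each of which the Euler form $\chi$ is positive. The constant paths on these lines give a contraction $c(\bE)$ of $\chi$. Put $\varepsilon(\bE,\bF)=c(\bE)/c(\bF)$.

\begin{lemma}\label{lem:epsilon}
The sign $\varepsilon$ is an additive invariant. It therefore defines a homomorphism $\Wh(k)\to\{\pm1\}$.
\end{lemma}
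\begin{proof}
Properties (2) and (3) follow from the remarks above. Shifts do not change the lines. So by \eqref{eq:mult}, it is enough to check (1) for one mutation of a basis $(e_1,e_2)$ of a plane, with $\chi(e_1,e_2)=h$. For $0\le s\le1$, replace $h$ by $sh$ and compare the semiorthogonal bases $(e_1,e_2)$ and $(e_2,e_1-she_2)$. The ratio of their contractions does not depend on $s$. At $s=0$ both contractions are constant, so the ratio is $1$.
\end{proof}

\subsection{Two sequences attached to an admissible subcategory}
Let $\cY$ be the perfect derived category of the quiver of type $A_3$ whose projective modules $g,t_1,t_2$ satisfy $\Hom(g,t_i)=k$, with $t_1$ and $t_2$ orthogonal in both directions. Put $g'=\Cone(g\to t_1\oplus t_2)$. Then $(g,t_1,t_2)$ and $(t_1,t_2,g')$ are full exceptional sequences, and
\begin{equation}\label{eq:A3}
\Hom(g,g')=k,\qquad [g']=[t_1]+[t_2]-[g].
\end{equation}

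Let $\cT=\langle\cA,\cB\rangle$ have a full exceptional sequence $\bE$. We do not assume that $\cA$ or $\cB$ has one. Decompose $\cA\otimes\cY$ by the first sequence of $\cY$, and $\cB\otimes\cY$ by the second. With $R=R_{\cB g'}$, this gives
\[\cT\otimes\cY=\langle\cA g,\ \cT t_1,\ \cT t_2,\ \cB g'\rangle=\langle\cA g,\ \cB g',\ R(\cT t_1),\ R(\cT t_2)\rangle.\]
By \eqref{eq:A3}, the categories $\cA g$ and $\cB g'$ are glued along the same bimodule as $\cA$ and $\cB$. So there is an equivalence $\theta\colon\cT\to\langle\cA g,\cB g'\rangle$ which is $-\otimes g$ on $\cA$ and $-\otimes g'$ on $\cB$. We obtain two full exceptional sequences in $\cT\otimes\cY$, namely
\[\bH=(\bE g,\ \bE t_1,\ \bE t_2),\qquad\bH'=(\theta\bE,\ R(\bE t_1),\ R(\bE t_2)).\]

\begin{theorem}\label{thm:sign}
The sign $\varepsilon(\bH,\bH')$ is the determinant of the Euler form on $K_0(\cB)$.
\end{theorem}
\begin{proof}
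Put $Y=K_0(\cY)_\R$, with Euler form $\chi_Y$. Consider any real vector space $V=V_A\oplus V_B$ with a form $\beta$ such that $\det\beta>0$ and $\beta(V_B,V_A)=0$. The construction above makes sense for these data. It gives two semiorthogonal decompositions of $(V\otimes Y,\beta\otimes\chi_Y)$ into three copies of $(V,\beta)$. For $v=a+b$ with $a\in V_A$ and $b\in V_B$, the three embeddings send $v$ to
\[v\otimes g,\quad v\otimes t_1,\quad v\otimes t_2\]
in the first decomposition, and to
\[a\otimes g+b\otimes g',\quad R(v\otimes t_1),\quad R(v\otimes t_2)\]
in the second. Here $R$ is the projection along $V_B\otimes g'$ onto its left orthogonal.

A contraction $c$ of $\beta$ gives a contraction $c*c*c$ for each decomposition. Let $\rho(\beta)$ be their ratio. By \eqref{eq:mult}, it does not depend on $c$. It is locally constant in $\beta$, and it is multiplicative for orthogonal direct sums of the data $(V_A,V_B,\beta)$. For the Euler form $\chi$ of $\cT$, we have $\rho(\chi)=\varepsilon(\bH,\bH')$.

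The determinants of $\chi$ on $K_0(\cA)$ and $K_0(\cB)$ are integers with product $1$. So they have a common value $d=\pm1$. Keeping the block triangular shape, we can deform $\chi$ to a diagonal form. If $d=1$, we take all its entries equal to $1$. If $d=-1$, we take exactly one entry $-1$ in each block, and the others equal to $1$. It remains to consider two cases.

\emph{Case 1. The form $\beta$ has the identity matrix.}
Since $A_3$ is a Dynkin diagram, $\beta\otimes\chi_Y$ lies in $\cP$. Take $c$ to be constant. Both contractions are then segments in $\cP$, and so $\rho(\beta)=1$.

\emph{Case 2. We have $V_A=\R a$ and $V_B=\R b$, and $\beta$ has matrix $-I_2$.}
Take for $c$ the path of rotation matrices with angle decreasing from $\pi$ to $0$. The form $\beta\otimes\chi_Y$ lies in the convex set $-\cP$. For an ordered basis $\mathbf v$ of $V\otimes Y$, define a contraction $\lambda(\mathbf v)$ as follows. First follow the segment in $-\cP$ to the form with matrix $-I_6$ in the basis $\mathbf v$. Then follow $c$ in each of the three consecutive coordinate planes.

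The path $\lambda(\mathbf v)$ depends continuously on $\mathbf v$. Negating one basis vector reverses one of the three rotations. This changes the contraction by a full turn in a plane, which is the nontrivial element of the fundamental group. Hence $\lambda(\mathbf v)/\lambda(\mathbf v')$ is the sign of the determinant of the change of basis.

The two contractions which define $\rho(\beta)$ are $\lambda(\mathbf v)$ and $\lambda(\mathbf v')$ for
\begin{align*}
\mathbf v&=(a\otimes g,\ b\otimes g,\ a\otimes t_1,\ b\otimes t_1,\ a\otimes t_2,\ b\otimes t_2),\\
\mathbf v'&=(a\otimes g,\ b\otimes g',\ a\otimes t_1,\ R(b\otimes t_1),\ a\otimes t_2,\ R(b\otimes t_2)).
\end{align*}
The projection $R$ only adds multiples of $b\otimes g'$. By \eqref{eq:A3}, $g'\equiv-g$ modulo $t_1$ and $t_2$. So the change of basis has determinant $-1$, and $\rho(\beta)=-1$.

Combining the two cases gives $\rho(\chi)=d$.
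\end{proof}

\begin{corollary}\label{cor:cartan}
Let $k$ be algebraically closed. Suppose that any two full exceptional sequences in any category over $k$ are stably equivalent. Then every finite dimensional $k$-algebra of finite global dimension has Cartan determinant $1$.
\end{corollary}
\begin{proof}
Let $A$ be such an algebra. By \cite{DR89}, we have $A\cong e\Lambda e$ for an idempotent $e$ in a finite dimensional quasi-hereditary algebra $\Lambda$. The standard modules form a full exceptional sequence in $\cT=\per\Lambda$. The projective module $e\Lambda$ generates a thick subcategory $\cB\simeq\per A$. It is admissible because $A$ has finite global dimension \cite{BK90}. In the basis of indecomposable projective $A$-modules, the Euler form of $\cB$ is the Cartan matrix. By Theorem \ref{thm:sign}, its determinant is $\varepsilon(\bH,\bH')$. By assumption $\bH\approx\bH'$, so this sign is $1$ by Lemma \ref{lem:epsilon}.
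\end{proof}

\end{document}
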